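\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\finite}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Characterizing extremal coefficient functions by linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strokorb and Schlather showed that the extremal coefficient functions of max-stable random fields on an arbitrary set $T$ are the normalized completely alternating functions on the finite subsets of $T$, and that an explicit max-linear model realizes each of them. We give a simpler proof of both statements. The consistency of the model and the formula for its extremal coefficients are linear identities in the prescribed function. It therefore suffices to check them for the hitting function of a single set, where they are trivial. The same hitting functions give the necessity of complete alternation. Apart from Kolmogorov's extension theorem, the proof needs one product formula and a dimension count.
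\end{abstract}

\section{Introduction}

Max-stable random fields are standard models for spatial extremes, for instance of snow depth \cite{BD11}. Their finite-dimensional distributions do not form a parametric family, so dependence is often summarized by \emph{extremal coefficients}: one number $\theta(A)$ for each finite set $A$ of locations. This raises the question of which set functions $\theta$ can occur.

For finitely many locations the answer is due to Schlather and Tawn \cite{ST02}, who found the inequalities that $\theta$ must satisfy and a max-linear vector that realizes $\theta$. Molchanov \cite{M08} recognized these inequalities as \emph{complete alternation} and gave a proof based on Choquet's theorem. Strokorb and Schlather extended the characterization and the model to arbitrary index sets (\cite[Theorem 3]{SS12}, published as \cite[Theorem 8]{SS15}). Theirs is the most elementary proof of the full result that we know. It obtains consistency of the model from a recursion between its weights, and recovers $\theta$ by evaluating an alternating double sum. A later argument of Molchanov and Strokorb \cite{MS16}, given for random sup-measures, uses the Choquet integral with respect to $\theta$. It is brief, but it rests on the characterization of all stable tail dependence functions \cite{M08,R13}.

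Our aim is a proof that needs neither these computations nor any representation theorem. Once the signs of the weights are set aside, what has to be shown about the model is \emph{linear} in $\theta$. Hence we may assume that $\theta(A)$ merely records whether $A$ hits a fixed set $S$. The model then has a single non-zero weight, and there is nothing left to compute.

The ingredients are classical. Hitting functions are the building blocks of Choquet's theory \cite{C54}, and their complements are the semicharacters of \cite{BCR84}. They also appear in \cite{SS12,SS15}, in an integral representation that is deduced \emph{from} the theorem. Up to complementation, the basis in Lemma~\ref{lem:hit} is Shapley's basis of unanimity games \cite{Sh53}. Testing a linear identity on degenerate cases is familiar from \cite{Sh53} and from R\'enyi's method of indicators \cite{Re58}. We take the max-linear vector from \cite{ST02} and the use of high exceedances from \cite{SS12}; see also \cite{JNS22}. Our contribution is the reduction of the construction to hitting functions.

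Section~\ref{sec:found} fixes the notation. Section~\ref{sec:main} contains the theorem, its proof and some by-products. Section~\ref{sec:stat} treats stationary fields.

\section{Foundations and notation}\label{sec:found}

Let $T$ be any non-empty set and $\finite(T)$ the family of its finite subsets. We use the conventions $1/\infty=0$ and $\max\emptyset=0$, and we take reciprocals of vectors componentwise.

A random field $X=\{X_t\}_{t\in T}$ has \emph{standard Fr\'echet marginals} if $\PP(X_t\le x)=e^{-1/x}$ for $t \in T$ and $x>0$. Such a field is \emph{max-stable} if, for every $n\geq 1$, the pointwise maximum of $n$ independent copies has the law of $nX$. Equivalently, each finite-dimensional distribution function $F$ satisfies $F(nx)^n=F(x)$.

The \emph{extremal coefficient function} $\theta:\finite(T)\to\RR$ of a max-stable field $X$ is defined by
\begin{align}\label{eq:ecf}
\PP\Big(\max_{t\in A}X_t\le x\Big)=e^{-\theta(A)/x}\qquad\text{for } A\in\finite(T),\ x>0.
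\end{align}
To see that this makes sense, let $G$ be the distribution function on the left. From $G(nx)^n=G(x)$ we get that $-x\log G(x)$ is finite and invariant under $x\mapsto nx$. So it is constant on the positive rationals, and then on $(0,\infty)$ by right-continuity.

The one result that we quote is \emph{Kolmogorov's extension theorem} \cite[Theorem 6.16]{K02}. Suppose that a random vector $Y^M$ in $[0,\infty)^M$ is given for each non-empty $M\in\finite(T)$, and that $\{Y^M_t\}_{t\in A}$ has the law of $Y^A$ whenever $\emptyset\ne A\subset M$. Then there is a random field on $T$ whose restriction to each $M$ has the law of $Y^M$.

\section{Linear analysis of extremal coefficients}\label{sec:main}

\subsection{The max-linear vector}

Let $M\in\finite(T)$ be non-empty. For each $\emptyset\ne L\subset M$ take a weight $\tau_L\ge0$ and a standard Fr\'echet variable $V_L$, these variables being independent. Following \cite{ST02}, put
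\begin{align}\label{eq:vector}
Y^M_t=\max_{L\,:\,t\in L\subset M}\tau_LV_L\qquad\text{for } t\in M.
\end{align}
For $x\in(0,\infty]^M$ we have $Y^M\le x$ if and only if $\tau_LV_L\le\min_{t\in L}x_t$ for every $L$. Hence
\begin{align}\label{eq:df}
-\log\PP(Y^M\le x)=\sum_{\emptyset\ne L\subset M}\tau_L\max_{t\in L}\frac1{x_t}.
\end{align}

\subsection{Complete alternation and hitting functions}

For $f:\finite(T)\to\RR$ and $A,K\in\finite(T)$ write $(\Delta_Kf)(A)=f(A)-f(A\cup K)$.

\begin{definition}
The function $f$ is \emph{completely alternating} if
\[
(\Delta_{K_1}\cdots\Delta_{K_n}f)(K)\le0\qquad\text{for all } n\ge1 \text{ and } K,K_1,\dots,K_n\in\finite(T).
\]
\end{definition}

For any $f$, any $M\in\finite(T)$ and $\emptyset\ne L=\{t_1,\dots,t_l\}\subset M$, the weights of \cite{SS12} are
\begin{align}\label{eq:tau}
\tau^M_L(f)=-(\Delta_{\{t_1\}}\cdots\Delta_{\{t_l\}}f)(M\setminus L)
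=\sum_{I\subset L}(-1)^{|I|+1}f\big((M\setminus L)\cup I\big).
\end{align}
We will use only that $\tau^M_L(f)$ is linear in the restriction of $f$ to $\finite(M)$, that it is non-negative for completely alternating $f$, and its value on the following functions. The \emph{hitting function} of a set $S\subset T$ is
\[
h_S(A)=\begin{cases}1&\text{if } A\cap S\ne\emptyset,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:hit}
Let $M\in\finite(T)$ be non-empty.
\begin{enumerate}[a)]
\item For every $S\subset T$, the function $h_S$ is completely alternating. Its weight $\tau^M_L(h_S)$ is $1$ if $L=S\cap M$, and $0$ otherwise.
\item The functions $h_S$ with $\emptyset\ne S\subset M$ form a basis of the space of functions $f:\finite(M)\to\RR$ with $f(\emptyset)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The function $g=1-h_S$ satisfies $g(A\cup K)=g(A)g(K)$, so that $\Delta_Kg=h_S(K)\,g$. Since $\Delta_K$ annihilates constants,
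\begin{align}\label{eq:product}
-(\Delta_{K_1}\cdots\Delta_{K_n}h_S)(K)=h_S(K_1)\cdots h_S(K_n)\,\big(1-h_S(K)\big)\ \ge\ 0.
\end{align}
In particular, $\tau^M_L(h_S)$ indicates whether $S$ contains $L$ and misses $M\setminus L$.

b) By a), applying $\tau^M_L$ to a relation $\sum_{\emptyset\ne S\subset M} c_Sh_S=0$ gives $c_L=0$. So these functions are linearly independent. Their number, $2^{|M|}-1$, is the dimension of the space.
\end{proof}

\begin{theorem}[Strokorb and Schlather \cite{SS12,SS15}]\label{thm:main}\leavevmode
\begin{enumerate}[a)]
\item A function $\theta:\finite(T)\to\RR$ is the extremal coefficient function of some max-stable random field on $T$ with standard Fr\'echet marginals exactly when
\begin{enumerate}[(i)]
\item $\theta(\emptyset)=0$,
\item $\theta(\{t\})=1$ for every $t\in T$,
\item $\theta$ is completely alternating.
\end{enumerate}
\item In that case one such field $X^*$ is given by
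\begin{align}\label{eq:model}
-\log\PP(X^*_t\le x_t,\ t\in M)=\sum_{\emptyset\ne L\subset M}\tau^M_L(\theta)\max_{t\in L}\frac1{x_t}
\end{align}
for all non-empty $M\in\finite(T)$ and $x\in(0,\infty]^M$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $\theta$ belong to the field $X$. Conditions (i) and (ii) are read off from \eqref{eq:ecf}. With $S_x=\{t\in T: X_t>x\}$, the same equation gives
\[
x\,\EE\, h_{S_x}(A)=x\big(1-e^{-\theta(A)/x}\big)\longrightarrow\theta(A)\qquad\text{as } x\to\infty.
\]
The linear inequalities that define complete alternation hold for $h_{S_x}$ by Lemma~\ref{lem:hit}\,a). They survive expectation, multiplication by $x$ and the limit, which proves (iii).

\emph{Sufficiency and part b).} Assume (i)--(iii), and put
\[
\ell_M(y)=\sum_{\emptyset\ne L\subset M}\tau^M_L(\theta)\max_{t\in L}y_t\qquad\text{for } y\in[0,\infty)^M.
\]
We claim that, if $\emptyset\ne A\subset M$ and $y$ vanishes outside $A$, then
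\begin{align}\label{eq:two}
\ell_M(y)=\ell_A(y|_A)\qquad\text{and}\qquad \ell_M(1,\dots,1)=\theta(M).
\end{align}
Both identities are linear in the restriction of $\theta$ to $\finite(M)$. By (i) and Lemma~\ref{lem:hit}\,b), it is enough to check them with $\theta$ replaced by $h_S$, where $\emptyset\ne S\subset M$. By Lemma~\ref{lem:hit}\,a) they then read
\[
\max_{t\in S}y_t=\max_{t\in S\cap A}y_t\qquad\text{and}\qquad 1=1,
\]
which proves the claim.

By (iii) the weights $\tau^M_L(\theta)$ are non-negative, so we can use them in \eqref{eq:vector}. By \eqref{eq:df}, the resulting vector $Y^M$ has distribution function $F_M(x)=\exp(-\ell_M(1/x))$. Setting $x_t=\infty$ outside $A$, the first identity in \eqref{eq:two} says that $\{Y^M_t\}_{t\in A}$ has the law of $Y^A$. Kolmogorov's theorem thus yields a field $X^*$ satisfying \eqref{eq:model}.

As $\ell_M$ is homogeneous of degree one, we have $F_M(nx)^n=F_M(x)$, and the second identity in \eqref{eq:two} gives $\PP(\max_{t\in M}X^*_t\le u)=e^{-\theta(M)/u}$ for $u>0$. Together with (ii), this shows that $X^*$ is max-stable, has standard Fr\'echet marginals and has extremal coefficient function $\theta$.
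\end{proof}

Formula \eqref{eq:model} extends to $x\in[0,\infty]^M$ by letting coordinates decrease to $0$, with $1/0=\infty$ and $0\cdot\infty=0$.

\begin{remark}
The proof in \cite{SS12,SS15} shares with ours the max-linear vector, Kolmogorov's theorem and the passage to high thresholds. In addition, it
\begin{itemize}
\item quotes the complete alternation of capacity functionals,
\item derives the recursion $\tau^M_L=\tau^{M\cup\{t\}}_L+\tau^{M\cup\{t\}}_{L\cup\{t\}}$ and converts it into consistency of the distributions,
\item computes the extremal coefficients of $X^*$ by interchanging and cancelling an alternating double sum.
\end{itemize}
Here the single formula \eqref{eq:product} serves all three purposes. No relation between the weights of different sets $M$ is derived, and no sum is rearranged. The role of M\"obius inversion is taken over by the dimension count in Lemma~\ref{lem:hit}\,b).
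\end{remark}

\subsection{Consequences of linearity}

The known identities for the model were not needed above, but each follows from the same test. In the next corollary, the first is the inversion formula of \cite{ST02}, the second is the consistency relation of \cite{SS12}, and the third is the Choquet integral formula of \cite{MS16}.

\begin{corollary}
Let $\theta:\finite(T)\to\RR$ satisfy $\theta(\emptyset)=0$, and let $\emptyset\ne K\subset A\subset M\in\finite(T)$ and $y\in[0,\infty)^M$. Then
\begin{gather*}
\theta(A)=\sum_{L\subset M\,:\,L\cap A\ne\emptyset}\tau^M_L(\theta),\qquad\qquad
\tau^A_K(\theta)=\sum_{L\subset M\,:\,L\cap A=K}\tau^M_L(\theta),\\
\ell_M(y)=\int_0^\infty\theta\big(\{t\in M: y_t>u\}\big)\,\mathrm{d}u.
\end{gather*}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:hit} we may take $\theta=h_S$ with $\emptyset\ne S\subset M$. The two sides of the first identity then indicate whether $S\cap A\ne\emptyset$, and those of the second whether $S\cap A=K$. Both sides of the third equal $\max_{t\in S}y_t$.
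\end{proof}

\section{Stationary fields}\label{sec:stat}

The stationary version of the theorem, also stated in \cite{SS12}, needs no further construction.

\begin{corollary}
A function $\theta:\finite(\RR^d)\to\RR$ is the extremal coefficient function of a stationary max-stable random field with standard Fr\'echet marginals exactly when it satisfies (i)--(iii) and $\theta(A+z)=\theta(A)$ for all $A\in\finite(\RR^d)$ and $z\in\RR^d$. In that case the field $X^*$ is stationary.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main} and \eqref{eq:ecf}. Conversely, if $\theta$ is translation invariant, then $\tau^{M+z}_{L+z}(\theta)=\tau^M_L(\theta)$ by \eqref{eq:tau}. Hence the distributions \eqref{eq:model} are translation invariant as well.
\end{proof}

\end{document}
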